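\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\UT}{{\rm UT}}
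\newcommand{\GL}{{\rm GL}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{On solvable groups that act distally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1983 Abels asked which groups have an effective distal action on a compact space, and found a necessary condition, the triviality of the distal radical. We answer his question for finitely generated virtually solvable groups of finite rank. Such a group acts effectively and distally if and only if it embeds into a semidirect product of a compactly generated nilpotent Lie group by a compact group. Every group $G$ in this class has trivial distal radical and a dense set of distal points in $2^G$, but some finitely presented ones have no effective distal action. So Abels's condition is not sufficient, and a group may act effectively on a point-distal system but on no distal one. The obstruction comes from the homotopy theory of Furstenberg towers, and it applies to arbitrary finitely presented groups. We also show that Abels's condition is not sufficient for solvable subgroups of $\GL_3(\Q)$.
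\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the following question of Abels.

\begin{question}[\cite{Abels83}]\label{Q-Abels}
Which groups admit an effective distal continuous action on some compact metrizable space?
\end{question}

For connected Lie groups Abels showed that the answer is polynomial growth. For general groups he found a necessary condition \cite[Theorem 2.5]{Abels83}, which in the terminology of Gao, Li and Li \cite{GLL} says that the distal radical is trivial.

The subject was taken up in \cite{GLL} in connection with a question of Xu and Ye on the Bernoulli shift $2^G$ of a countably infinite group $G$. It is proved there that the almost automorphic points are dense in $2^G$ exactly when $G$ embeds into a compact group, and that the distal points are dense exactly when $G$ has an effective point-distal action. This gives a second necessary condition in Question~\ref{Q-Abels}, and one may ask whether the two together suffice.

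\begin{question}\label{Q-suff}
Suppose that a countable group $G$ has trivial distal radical and that the distal points are dense in $(2^G,G)$. Does $G$ admit an effective distal action?
\end{question}

Let $\fS$ be the class of finitely generated virtually solvable groups of finite (Pr\"ufer) rank. By Kropholler's theorem \cite{Kr}, these are the finitely generated virtually solvable groups with no lamplighter section $(\Z/p\Z)\wr\Z$. Neither necessary condition excludes any of them.

\begin{theorem}\label{thm:main1}
If $G\in\fS$, then the distal radical of $G$ is trivial and the distal points are dense in $(2^G,G)$.
\end{theorem}

Our main result answers Question~\ref{Q-Abels} for this class. By a {\em polynomial extension} of a finitely generated group $G$ we mean an exact sequence
$$1\to\Lambda\to\Gamma\to G\to 1$$
in which $\Lambda$ is finitely generated, torsion-free and nilpotent, and the number of elements of $\Lambda$ whose word length {\em in $\Gamma$} is at most $n$ is bounded by a polynomial in $n$.

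\begin{theorem}\label{thm:main2}
For $G\in\fS$ the following are equivalent:
\begin{enumerate}
\item $G$ admits an effective distal action on a compact metrizable space;
\item $G$ has a polynomial extension $\Gamma$ which is residually finite;
\item $G$ embeds, as an abstract group, into a semidirect product $J\rtimes K$, where $J$ is a compactly generated nilpotent Lie group and $K$ is a compact metrizable group acting continuously on $J$.
\end{enumerate}
\end{theorem}

Every group in $\fS$ is a quotient of a residually finite one \cite[Theorem 1.5]{KL}, so the content of (2) lies in the size of the kernel. The theorem often reduces Question~\ref{Q-Abels} to linear algebra. Choose a finite normal series of $G\in\fS$ with abelian or finite factors. An {\em eigenvalue of $G$} is an eigenvalue of some $g\in G$ acting on $A\otimes\C$, where $A$ is an abelian factor of the series.

\begin{corollary}\label{cor:main}
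Let $G\in\fS$, and suppose that every eigenvalue of $G$ of modulus $1$ is a root of unity. Then every distal action of $G$ factors through a residually finite quotient of $G$.
\end{corollary}

This applies to the finitely presented solvable group that Abels himself constructed in \cite{Abels79}, which is not residually finite. Thus {\em Question~\ref{Q-suff} has a negative answer, even for finitely presented solvable groups} (Example~\ref{E-Abels}). The hypothesis on eigenvalues cannot be dropped. Example~\ref{E-trace} gives a family of groups $G_\tau$, none of them residually finite, such that $G_\tau$ acts effectively and distally if and only if $|\tau|<2$.

The main step in the proof does not need solvability. A {\em divisible \v{C}ernikov group} is a direct product of finitely many quasicyclic groups $\Z[1/p]/\Z$.

\begin{theorem}\label{thm:main3}
Let $G$ be a finitely presented group or a group in $\fS$, and let $D$ be a divisible \v{C}ernikov normal subgroup of $G$. Suppose that $D$ acts nontrivially on some distal $G$-system. Then some finite-index subgroup of $G$ containing $D$ has a polynomial extension in which some element of $D$ has no preimage of finite order.
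\end{theorem}

The kernel of this extension is the fundamental group, modulo torsion, of a compact manifold approximating the distal system. Rees \cite{Rees} and Ihrig and McMahon \cite{IM} described minimal distal systems on manifolds as finite towers of fiber bundles. A general distal system need not be an inverse limit of systems on manifolds, since a cocycle may depend on infinitely many earlier stages of its Furstenberg tower. We show that, after passing to an extension, such an approximation exists up to homotopy.

Although we have not seen it recorded, known results on property (T) yield a nonamenable group with trivial distal radical and no effective distal action (Remark~\ref{R-T}). That argument is measure-theoretic. There is no such obstruction in $\fS$, where every group has a free ergodic measure-distal action (Proposition~\ref{P-measure}).

Section~\ref{sec:2} collects the facts we need about $\fS$ and proves Theorem~\ref{thm:main1}. Section~\ref{sec:3} contains the approximation of distal systems by manifolds, and Section~\ref{sec:4} uses it to prove Theorem~\ref{thm:main3}. Theorem~\ref{thm:main2} and Corollary~\ref{cor:main} are proved in Section~\ref{sec:5}. In Section~\ref{sec:6} we give an example inside $\GL_3(\Q)$ and discuss measure-distal actions.

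\section{Distal Points for Solvable Groups of Finite Rank\label{sec:2}}

In this section we fix our terminology and show that all groups in $\fS$ satisfy the hypotheses of Question~\ref{Q-suff}.

\subsection{Preliminaries}

A {\em $G$-system} is a compact metrizable space with a continuous action of $G$. It is {\em distal} if no two distinct points are proximal. A point is {\em distal} if it is proximal to no other point of its orbit closure. Distal systems are unions of minimal ones, and countable products of distal systems are distal. We write $\T$ for the unit circle in $\C$, and $\UT_k$ for the group of upper unitriangular $k\times k$ matrices.

Let $H$ be a normal subgroup of a countable group $G$ and let $K$ be a compact metrizable group. Then $G$ acts on the compact space $\Hom(H,K)$ by conjugating the argument. A homomorphism is {\em $G$-distal} if its orbit closure is a distal system. The distal radical of $G$ is trivial if and only if every nontrivial normal subgroup has a nontrivial $G$-distal homomorphism to some such $K$ \cite[Remark 5.8]{GLL}.

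The {\em finite residual} $R(G)$ is the intersection of the finite-index subgroups of $G$. The class $\fS$ is closed under quotients, extensions and finitely generated subgroups. For the following facts see \cite{LR}, or \cite[Section 1, in particular Proposition 1.3]{KL}.

\begin{proposition}\label{P-structure}
Let $G\in\fS$.
\begin{enumerate}
\item $G$ is minimax, i.e., it has a finite subnormal series with finite, cyclic or quasicyclic factors.
\item $G$ has a nilpotent normal subgroup with virtually abelian quotient.
\item $R(G)$ is a divisible \v{C}ernikov group.
\item If $G$ is residually finite, then it embeds into some $\GL_n(\Q)$.
\end{enumerate}
\end{proposition}

A divisible \v{C}ernikov group $D$ satisfies the descending chain condition on subgroups, and it is the union of the finite characteristic subgroups $D[m]=\{d: d^m=e\}$. By the Schreier refinement theorem, the eigenvalues of $G\in\fS$ do not depend on the chosen series. The eigenvalues of a quotient or of a finite-index subgroup are among those of $G$.

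We use Malcev's theory of nilpotent groups freely (see \cite[Chapter II]{Rag}). In particular, roots are unique in torsion-free nilpotent groups, and finitely generated subgroups of $\UT_k(\Q)$ are discrete.

\subsection{Denseness of distal points}

The nested transversals in the next proof are a standard device for constructing Toeplitz arrays; compare \cite{CP}.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Put $R=R(G)$, and let $H$ be a nontrivial normal subgroup of $G$. If $H\not\subseteq R$, then some homomorphism from $G$ to a finite group is nontrivial on $H$, and its restriction to $H$ has a finite $G$-orbit. If $H\subseteq R$, then $\Hom(H,\T)$ is the inverse limit of the finite $G$-sets $\Hom(H\cap R[m],\T)$, so every character of $H$ is $G$-distal. Hence the distal radical is trivial.

Enumerate the elements of $G$ as $g_0,g_1,\dots$ and its finite-index subgroups as $H_0,H_1,\dots$, with repetitions allowed. We choose finite-index normal subgroups $G=G_0\ge G_1\ge\cdots$ with $G_{n+1}\le H_n$, and transversals $C_n\ni e$ for $G_n/G_{n+1}$. Then $T_n=C_0\cdots C_{n-1}$ is a transversal for $G/G_n$. At step $n$, write $g_n=tc$ with $t\in T_n$ and $c\in G_n$. If $c\notin R$, we arrange that $c\notin G_{n+1}$ and $c\in C_n$. In either case $g_n\in T_{n+1}R$. Thus $T=\bigcup_nT_n$ is a transversal for $G/R$. Moreover $T\cap G_n=\bigcup_{m\ge n}C_n\cdots C_m$, so $T_n(T\cap G_n)\subseteq T$.

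Write $g=\sigma(g)f(g)$ with $\sigma(g)\in T$ and $f(g)\in R$. Given $g$, take $n$ such that $\sigma(g)\in T_n$ and $G_n$ centralizes $f(g)$. This is possible because elements of $R$ have finite conjugacy classes. For $k\in G_n$ we have $gk=\sigma(g)\sigma(k)f(g)f(k)$, and therefore
\begin{equation}\label{E-mult}
f(gk)=f(g)f(k)\qquad(k\in G_n).
\end{equation}

Let $\psi$ be a character of $R$, and consider $x=\psi\circ f\in\T^G$ under the shift $(kx)(g)=x(gk)$. An idempotent ultrafilter $u\in\beta G$ contains every $G_n$. So \eqref{E-mult} gives $ux=\lambda x$, where $\lambda=\lim_{k\to u}x(k)$. The shift commutes with scalars, so $\lambda x=u(ux)=\lambda^2x$ and $\lambda=1$. A point fixed by all idempotents is distal \cite{deVries}, and hence $\overline{Gx}$ is a point-distal system. An element $r\in R$ with $\psi(r)\ne1$ moves $x$.

Elements outside $R$ act nontrivially on finite transitive systems. So every $g\neq e$ acts nontrivially on a point-distal system, and by \cite[Theorem 4.5]{GLL} this is equivalent to the denseness of the distal points in $2^G$.
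\end{proof}

\section{Approximating Distal Systems by Manifolds\label{sec:3}}

In this section we replace a distal system by a tower of principal bundles, and approximate that tower, up to homotopy, by towers of finite height. Compact Lie groups and compact manifolds may be disconnected. A free action of a compact Lie group on a compact metrizable space defines a locally trivial principal bundle, by Gleason's theorem.

\subsection{Lie towers}

\begin{definition}
A {\em Lie tower} is an inverse system $(X_\alpha)_{\alpha\le\eta}$ of compact metrizable spaces, with $\eta$ a countable ordinal, such that $X_0$ is a point, each $X_{\alpha+1}\to X_\alpha$ is a principal bundle for a right action of a compact Lie group $K_\alpha$, and $X_\lambda=\varprojlim_{\alpha<\lambda}X_\alpha$ for limit ordinals $\lambda$. An {\em automorphism} of the tower is a compatible family of homeomorphisms of the $X_\alpha$ commuting with the actions of the $K_\alpha$. A {\em $G$-tower} is a Lie tower with an action of $G$ by automorphisms.
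\end{definition}

By transfinite induction, every level of a $G$-tower is distal.

\begin{lemma}\label{L-tower}
Every minimal distal system of a countable group $G$ is a factor of the top level of a $G$-tower.
\end{lemma}

\begin{proof}
By Furstenberg's structure theorem \cite{Fur63}, the system is the top of a countable tower $(Y_\beta)$ of isometric extensions and inverse limits, starting from a point. Each isometric extension is covered by a group extension \cite[Chapter V]{deVries}. That is, there is a $G$-system $Z_\beta$ with a commuting free action of a compact metrizable group $L$, such that $Z_\beta/L=Y_\beta$ and $Z_\beta\to Y_\beta$ factors through $Y_{\beta+1}$.

Put $Y'_0=Y_0$ and $Y'_{\beta+1}=Y'_\beta\times_{Y_\beta}Z_\beta$, and take inverse limits at limit ordinals. Then $Y'_\beta$ maps onto $Y_\beta$. By the Peter--Weyl theorem there are closed normal subgroups $L=L_0\ge L_1\ge\cdots$ with trivial intersection and Lie quotients. Inserting the spaces $Y'_{\beta+1}/L_i$ between $Y'_\beta$ and $Y'_{\beta+1}$ gives a $G$-tower.
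\end{proof}

\begin{lemma}\label{L-circle}
Let $D$ be a divisible \v{C}ernikov normal subgroup of a countable group $G$, acting nontrivially on some distal $G$-system. Then there are a finite-index subgroup $G'\supseteq D$, a $G'$-tower whose last step is a principal $\T$-bundle $Y\to X$, a point $y_0\in Y$, and a character $\psi\colon D\to\T$ with infinite image, such that $dy_0=y_0\psi(d)$ for all $d\in D$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L-tower}, $D$ acts nontrivially on some $G$-tower. The first level on which it does so is a successor level $X_{\alpha+1}$. Put $X=X_\alpha$, embed $K_\alpha$ into a unitary group ${\rm U}(n)$, and form the Hermitian vector bundle $E=X_{\alpha+1}\times_{K_\alpha}\C^n$ over $X$. The group $G$ acts on $E$, and $D$ preserves each fiber. Some fiber $E_{x_0}$ contains a nontrivial character of $D$, which has infinite image because $D$ is divisible. Choose $m$ so that its restriction $\chi$ to $D[m]$ has order greater than $n$.

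Let $G'$ be the centralizer of $D[m]$. The $\chi$-isotypic part of $E$ is the image of a continuous family of projections, so it is a $G'$-invariant subbundle of locally constant rank. Let $Y$ be the unit circle bundle of its top exterior power, and let $y_0$ lie over $x_0$. Then $D$ acts on $y_0\T$ by a character $\psi$ whose restriction to $D[m]$ is $\chi^r$ for some $1\le r\le n$. Thus $\psi$ is nontrivial, and its image is infinite.
\end{proof}

\subsection{Towers of finite height}

\begin{lemma}\label{L-approx}
Let $(X_\alpha)_{\alpha\le\eta}$ be a Lie tower and let $S$ be a finite set of automorphisms of it. There are a family $\cF$ of finite subsets of $\eta$, closed under finite unions and covering $\eta$, and an inverse system $(M_F)_{F\in\cF}$ of compact manifolds with limit $X_\eta$ and projections $\pi_F\colon X_\eta\to M_F$, such that:
\begin{enumerate}
\item[(a)] for $F\subseteq F'$, the map $M_{F'}\to M_F$ is a finite composition of principal bundles with compact Lie structure groups;
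\item[(b)] if $F=\{\beta_1<\dots<\beta_n\}$, then $M_F$ is the top of a finite Lie tower with groups $K_{\beta_1},\dots,K_{\beta_n}$, and if $\eta=\beta_n+1$, then $\pi_F$ is $K_{\beta_n}$-equivariant;
\item[(c)] for $s\in S$ and $F\in\cF$ there is an automorphism $s_F$ of this finite tower such that $\pi_Fs$ is homotopic to $s_F\pi_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We need two facts about an inverse limit $X=\varprojlim M_F$ with surjective projections and a closed subgroup $K\le{\rm U}(n)$. Both rest on the density in $C(X)$ of the functions that factor through some $M_F$.

(i) {\em Every principal $K$-bundle over $X$ is pulled back from some $M_F$.} Indeed, it is classified by a map from $X$ to a compact smooth manifold, namely the quotient of a Stiefel manifold by $K$. Using a tubular neighborhood in Euclidean space, we see that this map is homotopic to one that factors through some $M_F$.

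(ii) {\em If $P,P'$ are principal $K$-bundles over $M_F$, then every isomorphism $\pi_F^*P\to\pi_F^*P'$ is joined by a path of isomorphisms to one pulled back from some $M_{F'}$.} Indeed, isomorphisms are the sections of a subbundle, with fiber $K$, of the Hermitian vector bundle $\Hom(P\times_K\C^n,P'\times_K\C^n)$. The fiberwise nearest-point projection onto this subbundle is continuous on a uniform neighborhood of it. Approximate the given section by a section of the vector bundle that comes from some $M_{F'}$, and project the line segment between the two.

We now construct the data for $X_\alpha$ by recursion on $\alpha$, with index family $\cF_\alpha$. At the same time we construct homotopies $s^t\colon X_\alpha\to X_\alpha$, $0\le t\le1$, with
$$s^0=s\qquad\text{and}\qquad\pi_Fs^1=s_F\pi_F\quad(F\in\cF_\alpha).$$
The data at each stage will extend the earlier data, and the homotopies will cover the earlier homotopies. We start with $\cF_0=\{\varnothing\}$ and $M_\varnothing=X_0$. At a limit ordinal we take the union of the families and the inverse limit of the homotopies.

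Suppose that stage $\alpha$ is complete. By (i) we may identify $X_{\alpha+1}$ with $\pi_F^*P$ for some $F\in\cF_\alpha$ and some principal $K_\alpha$-bundle $P\to M_F$. By the covering homotopy theorem \cite[\S11]{St}, $s^t$ lifts to a homotopy $\hat s^t$ of $K_\alpha$-equivariant self-maps of $X_{\alpha+1}$ with $\hat s^0=s$. Since $\pi_Fs^1=s_F\pi_F$, the map $\hat s^1$ is given by an isomorphism $\phi\colon\pi_F^*P\to\pi_F^*(s_F^*P)$. By (ii) there is a path $\phi^t$ of isomorphisms from $\phi$ to one pulled back from $M_{F_\alpha}$, for some $F_\alpha\supseteq F$. As $S$ is finite, one $F_\alpha$ serves for all $s\in S$.

On $X_{\alpha+1}$ put $s^t=\hat s^t\circ\phi^{-1}\phi^t$. Let $\cF_{\alpha+1}$ consist of the members of $\cF_\alpha$ and the sets $F'\cup\{\alpha\}$ with $F_\alpha\subseteq F'\in\cF_\alpha$, and put
$$M_{F'\cup\{\alpha\}}=M_{F'}\times_{M_F}P.$$
The inverse limit of these manifolds is $X_{\alpha+1}$, and (a) and (b) are clear. By the choice of $F_\alpha$, the map $s^1$ descends to a $K_\alpha$-equivariant self-map of $M_{F'\cup\{\alpha\}}$ covering $s_{F'}$. This map is an automorphism of the finite tower, and we take it as $s_{F'\cup\{\alpha\}}$.
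\end{proof}

\begin{lemma}\label{L-pi1}
Let $M_n\to\dots\to M_0$ be a finite Lie tower and let $M$ be a component of $M_n$. Put $\Pi=\pi_1(M)$ and $\Pi_i=\ker(\Pi\to\pi_1(M_i))$.
\begin{enumerate}
\item $\Pi$ is finitely generated, and $\Pi=\Pi_0\ge\dots\ge\Pi_n=\{e\}$ is a central series. An automorphism of the tower preserving $M$ induces, for any path joining the base point to its image, the identity on each $\Pi_{i}/\Pi_{i+1}$.
\item If the last structure group is $\T$, then the class of a $\T$-orbit has infinite order in $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\Pi$ is finitely generated because $M$ is a compact manifold. The factor $\Pi_i/\Pi_{i+1}$ embeds into the kernel of $\pi_1(M_{i+1})\to\pi_1(M_i)$. This kernel consists of the classes of loops $\tau\mapsto mk(\tau)$, where $m$ is the base point and $k$ is a loop in $K_i$ based at $e$. An automorphism $f$ carries such a loop to $\tau\mapsto f(m)k(\tau)$. For any path $c$ from $m$ to $f(m)$, the homotopy $(\sigma,\tau)\mapsto c(\sigma)k(\tau)$ identifies the two classes along $c$. Taking $f$ to be the identity shows that the series is central.

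(2) By Cartan's theorem, $\pi_2(K_i)=0$. The homotopy exact sequences then give $\pi_2(M_i)=0$ for all $i$ and all base points. Hence $\pi_1(\T)\to\Pi$ is injective.
\end{proof}

\section{Polynomial Extensions from Distal Actions\label{sec:4}}

In this section we prove Theorem~\ref{thm:main3} by lifting a distal action to a covering space. The system may have infinitely many components, and then the lifts of the identity need not form a finitely generated group. The following lemma deals with this.

\begin{lemma}\label{L-finite}
Let $1\to A\to E\to H\to1$ be exact, where $H$ is finitely presented or lies in $\fS$. Suppose that $A$ is a directed union of finitely generated free abelian normal subgroups $A_i$ of $E$, that each $A/A_i$ is torsion-free, and that on each $A_i$ some finite-index subgroup of $H$ acts unipotently. If $E_0\le E$ is finitely generated and maps onto $H$, then $E_0\cap A\subseteq A_i$ for some $i$.
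\end{lemma}

\begin{proof}
If $H$ is finitely presented, then $E_0\cap A$ is the normal closure in $E_0$ of a finite set, and we are done. So let $H\in\fS$. Put $V=A\otimes\Q$ and $V_i=A_i\otimes\Q$. We claim that
\begin{equation}\label{E-limit}
H^2(H;V)=\varinjlim H^2(H;V_i).
\end{equation}

Let $N$ be a nilpotent normal subgroup with $H/N$ virtually abelian. Being minimax, $N$ has a finite central series with cyclic or quasicyclic factors. Let $N_0$ be generated by lifts of generators of the cyclic factors. Then $N_0$ maps onto every finite quotient of $N$. It also has the same Hirsch length as $N$, so it has finite index in every finitely generated group $N_1$ with $N_0\le N_1\le N$.

Let $V'$ be a $\Q N$-module on which $N$ acts through a finite quotient. Choose a finite-index subgroup $L\le N_0$ which is normal in $N_1$ and acts trivially on $V'$. The nilpotent group $N_1$ acts on $H^*(L;\Q)$ unipotently and through a finite group, hence trivially. So for $j=0,1$,
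$$H^*(N_j;V')=\bigl(H^*(L;\Q)\otimes V'\bigr)^{N_j}=H^*(L;\Q)\otimes (V')^{N}.$$
Thus restriction from $N_1$ to $N_0$ is an isomorphism with coefficients in $V'$. The same holds for each $V_i$, which has a finite filtration with factors of this kind. It holds for $V$ as well, because the cohomology of a group of type $FP_\infty$ commutes with direct limits \cite[VIII.4]{Brown}.

Write $N$ as an increasing union of groups $N_1$ as above. The Milnor exact sequence shows that restriction from $N$ to $N_0$ is an isomorphism for $V$ and for all $V_i$. Hence $H^q(N;V)=\varinjlim H^q(N;V_i)$. As $H/N$ is of type $FP_\infty$, the Lyndon--Hochschild--Serre spectral sequence gives \eqref{E-limit}.

Let $E_V\supseteq E$ be the induced extension of $H$ by $V$. By \eqref{E-limit} there is a set-theoretic section $\sigma\colon H\to E_V$ whose cocycle takes values in some $V_i$. For $j\ge i$ the set $V_j\sigma(H)$ is a subgroup meeting $V$ in $V_j$. These subgroups exhaust $E_V$, so one of them contains $E_0$. Then $E_0\cap A\subseteq V_j\cap A=A_j$.
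\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
Every finite-index subgroup of $G$ contains the divisible group $D$, so we may pass to such subgroups freely. Take $Y$, $y_0$ and $\psi$ from Lemma~\ref{L-circle}, and apply Lemma~\ref{L-approx} to a finite symmetric generating set. Composing homotopies, we find for every $g\in G$ and $F\in\cF$ an automorphism $g_F$ of the finite tower with $\pi_Fg$ homotopic to $g_F\pi_F$. In particular, $G$ permutes the pieces of the finite clopen partition $\cP_F$ of $Y$ into preimages of components of $M_F$. These pieces are $\T$-invariant.

Fix $F\in\cF$ containing the index of the last step, so that $\pi_F$ is $\T$-equivariant. Let $M$ be the component of $M_F$ containing $\pi_F(y_0)$, and put $W=\pi_F^{-1}(M)$. We may assume that $G$ preserves $W$.

\medskip
{\em Step 1: Lifting the action.} Let $\Lambda$ be the quotient of the nilpotent group $\pi_1(M)$ by its torsion subgroup, and let $Z$ be the center of $\Lambda$. The series in Lemma~\ref{L-pi1} maps to a central series of $\Lambda$. Let $\cU$ be the group of automorphisms of $\Lambda$ that preserve this series and act trivially on its factors. By Kaloujnine's theorem on stability groups, $\cU$ is nilpotent, and hence so is $\Lambda\rtimes\cU$.

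Let $\wt M\to M$ be the connected regular covering with deck group $\Lambda$, and put $\wt W=W\times_M\wt M$. The action of $\Lambda$ on $\wt W$ is free, proper and cocompact. Let $\wt G$ be the group of pairs $(g,\wt g)$, where $g\in G$ and $\wt g$ is a homeomorphism of $\wt W$ that covers $g$, normalizes $\Lambda$, and induces an element of $\cU$.

The projection $\wt G\to G$ is onto. Indeed, $g_F$ preserves $M$, and by Lemma~\ref{L-pi1} it lifts to a homeomorphism of $\wt M$ inducing some $u\in\cU$. Lifting the homotopy from $g_F\pi_F$ to $\pi_Fg$, we get a map $h\colon\wt W\to\wt M$ covering $\pi_Fg$. Uniqueness of lifts gives $h(\lambda\wt w)=u(\lambda)h(\wt w)$. Writing $w$ for the image of $\wt w$ in $W$, put $\wt g(\wt w)=(gw,h(\wt w))$. This map of covering spaces covers $g$ and is bijective on fibers, so it is a homeomorphism, and it induces $u$.

The action of $\T$ lifts to a flow $\varphi_\theta$ on $\wt W$ covering $w\mapsto we^{2\pi i\theta}$. By uniqueness of path lifting, the flow commutes with all the $\wt g$, and in particular with $\Lambda$. By Lemma~\ref{L-pi1}(2), $\varphi_1$ is a nontrivial element $\zeta$ of $Z$.

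\medskip
{\em Step 2: The lifts of the identity.} The group $A=C(W,Z)$ of locally constant functions embeds into $\wt G$ as a normal subgroup, with $a$ acting by $\wt w\mapsto a(w)\wt w$. We claim that the kernel of $\wt G\to G$ is $\Lambda A$.

An element of the kernel inducing $u\in\cU$ has the form $\wt w\mapsto f(\wt w)\wt w$, where $f\colon\wt W\to\Lambda$ is locally constant and
\begin{equation}\label{E-gauge}
f(\lambda\wt w)=u(\lambda)f(\wt w)\lambda^{-1}.
\end{equation}
Over a compact subset of $\wt M$ that maps onto $M$, the function $f$ factors through $\wt M_{F'}=M_{F'}\times_{M_F}\wt M$ for some $F'\supseteq F$, by compactness. By \eqref{E-gauge} it then descends to a locally constant function on all of $\wt M_{F'}$.

By Lemma~\ref{L-approx}(a), the fundamental group of each component of $M_{F'}$ over $M$ has image of finite index in $\pi_1(M)$. So each component of $\wt M_{F'}$ is preserved by a finite-index subgroup of $\Lambda$. For each $\wt w$, equation \eqref{E-gauge} therefore shows that $u$ agrees with conjugation by $f(\wt w)$ on a finite-index subgroup. By uniqueness of roots they agree on $\Lambda$. Thus all values of $f$ lie in one coset of $Z$, and $f$ is $\Lambda$-invariant by \eqref{E-gauge}. This proves the claim.

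\medskip
{\em Step 3: The extension.} For $F'\supseteq F$, let $A_{F'}\le A$ consist of the functions that are constant on the pieces of $\cP_{F'}$. These are finitely generated normal subgroups of $\wt G$ with directed union $A$, and each $A/A_{F'}$ is torsion-free. The finite-index subgroup fixing all pieces of $\cP_{F'}$ in $W$ acts unipotently on $A_{F'}$. By Step 2, $\wt G/A$ is an extension of $G$ with kernel $\Lambda/Z$, so it is finitely presented or lies in $\fS$.

Let $E_0\le\wt G$ be generated by $\Lambda$ and lifts of finitely many generators of $G$. By Lemma~\ref{L-finite}, $E_0\cap A\subseteq A_{F'}$ for some $F'$. Let $W'$ be the piece of $\cP_{F'}$ containing $y_0$, let $\wt W'$ be its preimage in $\wt W$, and let $G'$ be its stabilizer in $G$. Put
$$\Gamma=\{(g,\wt g|_{\wt W'}) : (g,\wt g)\in E_0,\ g\in G'\}.$$
Functions in $A_{F'}$ are constant on $W'$, so we get an exact sequence
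$$1\to\Lambda\to\Gamma\to G'\to1.$$

\medskip
{\em Step 4: The extension is polynomial.} Let $\Sigma$ be a finite symmetric generating set of $\Gamma$, and choose a compact set $B$ with $\Lambda B=\wt W'$. By properness there is a finite set $T\subseteq\Lambda$ that contains $\{\lambda:\lambda B\cap B\ne\varnothing\}$ and satisfies $\sigma B\subseteq TB$ for all $\sigma\in\Sigma$.

Let $\gamma_j=\sigma_1\cdots\sigma_j$ with $\sigma_i\in\Sigma$, and let $u_j\in\cU$ be conjugation by $\gamma_j$. Then $\gamma_{j+1}B\subseteq\gamma_jTB=u_j(T)\gamma_jB$, so
$$\gamma_nB\subseteq u_{n-1}(T)\cdots u_0(T)B.$$
If $\gamma_n\in\Lambda$, it follows that $\gamma_n\in u_{n-1}(T)\cdots u_0(T)T$. Let $\cU_0$ be the image of $\Gamma$ in $\cU$. Then $\gamma_n$ has word length $O(n^2)$ in $\Lambda\rtimes\cU_0$. This group is finitely generated and nilpotent, so it has polynomial growth, and the required bound follows.

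\medskip
{\em Step 5: Preimages of finite order.} All roots of powers of $\zeta$ are central in $\Lambda$, so they form an infinite cyclic group $\langle\zeta_0\rangle$, with $\zeta=\zeta_0^q$ for some $q\ge1$.

Suppose that $r\in\Gamma$ has finite order $m$ and maps to $d\in D$. The group $\langle\Lambda,r\rangle$ is nilpotent. Its torsion subgroup is normal and meets $\Lambda$ trivially, so $r$ centralizes $\Lambda$. Write $\psi(d)=e^{2\pi i\theta}$ and choose $\wt y$ over $y_0$. Then $r\wt y=\lambda\varphi_\theta\wt y$ for some $\lambda\in\Lambda$, and
$$\wt y=r^m\wt y=\lambda^m\varphi_{m\theta}\wt y.$$
Hence $m\theta\in\Z$ and $\lambda^m=\zeta^{-m\theta}$. So $\lambda=\zeta_0^j$ for an integer $j$, and $j=-q\theta$. Thus $\psi(d)^q=1$. Since $\psi(D)$ is infinite, some $d\in D$ has no preimage of finite order.
\end{proof}

\section{Effective Distal Actions\label{sec:5}}

In this section we prove Theorem~\ref{thm:main2} and Corollary~\ref{cor:main}, and then give the examples.

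\subsection{Residually finite extensions}

\begin{lemma}\label{L-index}
If a finite-index subgroup $G'$ of $G\in\fS$ satisfies condition {\rm(2)} or {\rm(3)} of Theorem~\ref{thm:main2}, then $G$ satisfies the same condition.
\end{lemma}

\begin{proof}
The group $G$ embeds into the permutational wreath product $G'\wr S_k$, where $k=[G:G']$. For (2), take the preimage of $G$ in $\Gamma\wr S_k$. It is residually finite, and it is a polynomial extension with kernel $\Lambda^k$. For (3), note that $(J\rtimes K)\wr S_k=J^k\rtimes(K\wr S_k)$.
\end{proof}

\begin{proposition}\label{P-12}
If $G\in\fS$ has an effective distal action, then it has a residually finite polynomial extension.
\end{proposition}

\begin{proof}
For a polynomial extension $\Gamma\to G'$ of a finite-index subgroup, let $D(\Gamma)$ be the image of $R(\Gamma)$. This is a divisible \v{C}ernikov normal subgroup of $G'$ contained in $R(G)$. By the descending chain condition, we may choose $\Gamma$ with $D=D(\Gamma)$ minimal.

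Suppose that $D\ne\{e\}$. Theorem~\ref{thm:main3}, applied to $G'$, gives a polynomial extension $\Gamma_1\to G''$ of a finite-index subgroup of $G'$, and an element $d\in D$ with no preimage of finite order in $\Gamma_1$. The fiber product $\Gamma_2=\Gamma\times_{G'}\Gamma_1$ is a polynomial extension of $G''$, whose kernel is the product of the two kernels. Its finite residual is a torsion group that projects into $R(\Gamma)$. Hence $D(\Gamma_2)\subseteq D\setminus\{d\}$, contradicting minimality.

So the torsion group $R(\Gamma)$ lies in the torsion-free kernel of $\Gamma\to G'$, and it is trivial. Now apply Lemma~\ref{L-index}.
\end{proof}

\subsection{From extensions to Lie groups}\label{ss:Lie}

Let $1\to\Lambda\to\Gamma\to G\to1$ be a residually finite polynomial extension of $G\in\fS$. By Proposition~\ref{P-structure}, $\Gamma\le\GL_n(\Q)$. Any subgroup of $\Gamma$ whose image has finite index in $G$ is a polynomial extension of that image. After passing to a finite-index subgroup of $G$, we may therefore assume that
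\begin{equation}\label{E-normal}
\begin{gathered}
\text{the Zariski closure $\mathbf H$ of $\Gamma$ is connected and solvable,}\\
\text{and $\Lambda$ consists of unipotent matrices.}
\end{gathered}
\end{equation}
To see this, first make $\mathbf H$ connected. The unipotent elements of $\Gamma$ then form a normal subgroup $N$ with finitely generated abelian quotient. Choose $\Gamma'\supseteq N$ so that $\Gamma'/N$ meets $\Lambda N/N$ trivially and $\Gamma'\Lambda$ has finite index in $\Gamma$. Then $\Gamma'\cap\Lambda\subseteq N$. Finally, intersect $\Gamma'$ with the identity component of its Zariski closure.

Assume \eqref{E-normal}. Write $\mathbf H=\mathbf U\rtimes\mathbf T$ over $\Q$, with $\mathbf U$ unipotent and $\mathbf T$ a torus, and put $N=\Gamma\cap\mathbf U$. Let $\fu$ be the Lie algebra of $\mathbf U(\R)$, and let $\fl\subseteq\fn\subseteq\fu$ be the real spans of $\log\Lambda$ and $\log N$. Since $N$ contains $[\Gamma,\Gamma]$, the group $\mathbf H$ acts trivially on $\fu/\fn$.

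Call $X\in\fu$ {\em contracted} if $\Ad(\gamma)^jX\to0$ as $j\to\infty$ for some $\gamma\in\Gamma$. Let $\fe\subseteq\fn$ be the subalgebra generated by the contracted vectors. The subalgebras $\fl$, $\fn$ and $\fe$ are invariant under $\Gamma$, hence under $\mathbf H(\R)$, so they are ideals. The next lemma adapts the distortion estimates of Guivarc'h \cite{Gui} and Osin \cite{Osin} for exponential radicals. Here $\Gamma$ need not be discrete in $\mathbf H(\R)$.

\begin{lemma}\label{L-distortion}
We have $\fl\cap\fe=0$.
\end{lemma}

\begin{proof}
Choose a finitely generated group $N_0$ with $\Lambda\le N_0\le N$ whose logarithms span $\fn$. It is a cocompact lattice in $N_\R=\exp\fn$. Choose a compact set $B$ and a map $g\mapsto[g]$ from $N_\R$ to $N_0$ that is the identity on $N_0$ and satisfies $[g]^{-1}g\in B$. Let $d$ be a left-invariant word metric on $\Gamma$, and put
$$\delta(v)=\sup_{g\in N_\R}d([g],[gv])\qquad(v\in N_\R).$$
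This function is symmetric and subadditive. It is bounded on compact sets, because $[g]^{-1}[gv]\in N_0\cap BvB^{-1}$.

Fix $\gamma\in\Gamma$. The element $[\gamma g\gamma^{-1}]^{-1}\gamma[g]\gamma^{-1}$ lies in the compact set $B\gamma B^{-1}\gamma^{-1}$ and in the discrete group $\langle N_0,\gamma N_0\gamma^{-1}\rangle$. So $d([\gamma g\gamma^{-1}],\gamma[g])$ is bounded independently of $g$. It follows that $\delta(\gamma v\gamma^{-1})\le\delta(v)+C_\gamma$ for a constant $C_\gamma$. If $X$ is contracted by $\gamma$, then $\Ad(\gamma)^j(\tau X)$ has norm at most $1$ for some $j=O(\log(2+|\tau|))$. Hence $\delta(\exp\tau X)=O(\log(2+|\tau|))$.

We claim that
\begin{equation}\label{E-log}
\delta(\exp X)=O(\log(2+\|X\|))\qquad(X\in\fe).
\end{equation}
We argue by downward induction along the lower central series $\fe=\fe_1\supseteq\fe_2\supseteq\cdots$. Modulo $\fe_{i+1}$, a vector $X\in\fe_i$ is a sum of terms $\tau[X_1,\dots,X_i]$ with $\tau=O(\|X\|)$, where the iterated brackets come from a fixed finite list and all $X_j$ are contracted. Let $v$ be the product of the corresponding group commutators $[\exp\tau X_1,\exp X_2,\dots,\exp X_i]$. Then $\delta(v)=O(\log(2+\|X\|))$. By the Campbell--Hausdorff formula, $\exp X=v\exp X'$, where $X'\in\fe_{i+1}$ has norm bounded by a polynomial in $\|X\|$. This proves \eqref{E-log}.

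Suppose that $0\ne X\in\fl\cap\fe$. As $\Lambda$ is cocompact in $\exp\fl$, we may write $\exp(jX)=\lambda_jb_j$ for $j\ge1$, with $\lambda_j\in\Lambda$ and $b_j$ in a fixed compact set. The map $j\mapsto\lambda_j$ has fibers of bounded size, and $d(e,\lambda_j)\le\delta(\lambda_j)=O(\log(2+j))$. So the ball of radius $n$ in $\Gamma$ contains exponentially many elements of $\Lambda$, a contradiction.
\end{proof}

\begin{proposition}\label{P-23}
Assume \eqref{E-normal}. There is a homomorphism $G\to J\rtimes K$ that is injective on $R(G)$, where $J$ is a compactly generated nilpotent Lie group and $K$ is a compact Lie group. If every eigenvalue of $G$ of modulus $1$ is a root of unity, then $K$ can be taken finite.
\end{proposition}

\begin{proof}
Write $\gamma\in\Gamma$ as $u_\gamma t_\gamma$ with $u_\gamma\in\mathbf U(\Q)$ and $t_\gamma\in\mathbf T(\Q)$. On every invariant subquotient of $\fu$, the maps $\Ad(t_\gamma)$ are simultaneously diagonalizable over $\C$, and $\Ad(t_\gamma)$ has the same eigenvalues as $\Ad(\gamma)$. On $\fu/\fe$ these eigenvalues have modulus $1$, by the definition of $\fe$. So the automorphisms of $\overline U=\mathbf U(\R)/\exp\fe$ induced by the $t_\gamma$ form a group with compact closure $K$. We obtain a homomorphism $\rho\colon\Gamma\to\overline U\rtimes K$. By Lemma~\ref{L-distortion}, $\exp\fl$ embeds into $\overline U$ as a closed subgroup, and we regard $\Lambda$ as a discrete subgroup of $\overline U$.

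The group $\Gamma$ preserves the lattice in $\fl$ generated by $\log\Lambda$, and all its eigenvalues on $\fl$ have modulus $1$. By Kronecker's theorem they are roots of unity. The $t_\gamma$ form a finitely generated Zariski dense subgroup of the connected group $\mathbf T$, so $\mathbf T$ acts trivially on $\fl$. Thus $K$ centralizes $\Lambda$, and $\rho(\Gamma)\subseteq J^*\rtimes K$, where $J^*$ is the normalizer of $\Lambda$ in $\overline U$. Closed subgroups of connected nilpotent Lie groups are compactly generated. So $J=J^*/\Lambda$ is a compactly generated nilpotent Lie group, and $\rho$ induces $G\to J\rtimes K$.

Let $r\in\Gamma$ represent an element of $R(G)$. Since $\Gamma/N$ is a residually finite quotient of $G$, we have $r\in N$. Some positive power of $r$ lies in $\Lambda$, so $r\in\exp\fl$. Hence $\rho(r)\in\Lambda$ only if $r\in\Lambda$, which proves injectivity on $R(G)$.

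Finally, $\mathbf T$ acts trivially on $\fl$ and on $\fu/\fn$, while the eigenvalues of $\Gamma$ on $\fn/\fl$ are eigenvalues of $G$. Under the additional hypothesis, each $t_\gamma$ therefore acts on $\fu/\fe$ with finite order. A finitely generated abelian torsion group is finite, so $K$ is finite.
\end{proof}

\subsection{From Lie groups to distal actions}

For connected $J$ the next lemma is covered by \cite{Abels83}. The proof below is a weighted version of Birkhoff's construction of unipotent representations \cite{Bir}.

\begin{lemma}\label{L-nil}
Let $J$ be a compactly generated nilpotent Lie group and let $j\in J\setminus\{e\}$. Then $j$ acts nontrivially on some distal $J$-system.
\end{lemma}

\begin{proof}
Let $J_1$ be the universal cover of the identity component $J^\circ$. Choose a finitely generated free nilpotent group $\Phi$ and a homomorphism $\Phi\to J$ that is onto modulo $J^\circ$. The group $\Ad(J)$ is unipotent. So the action of $\Phi$ on $J_1$ extends to its real Malcev completion $\Phi_\R$, and $U=J_1\rtimes\Phi_\R$ is a simply connected nilpotent Lie group. The subgroup $J^*=J_1\rtimes\Phi$ is closed and Zariski dense in $U$, and $J=J^*/\Lambda$ for a discrete normal subgroup $\Lambda$. Let $r\in J^*\setminus\Lambda$ represent $j$.

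Let $\fu$ be the Lie algebra of $U$. The rational span $\fl_\Q$ of $\log\Lambda$ is a rational form of its real span, and $J^*$ acts unipotently on $\fl_\Q$. Hence $\fu$ has a basis $X_1,\dots,X_m$ such that $[\fu,X_i]\subseteq{\rm span}(X_1,\dots,X_{i-1})$ and $X_1,\dots,X_l$ is a basis of $\fl_\Q$.

Give $X_i$ the weight $2^{m-i}$. Each basis vector occurring in $[X_i,X_{i'}]$ has weight at least the sum of the weights of $X_i$ and $X_{i'}$. So the ordered monomials $X_1^{a_1}\cdots X_m^{a_m}$ of weight at least $2^m$ span an ideal of the universal enveloping algebra. The remaining ordered monomials form a finite basis of the quotient. Left multiplication gives a faithful representation of $\fu$ on this quotient, which is strictly upper triangular when the basis is listed by decreasing weight. The matrices of $X_1,\dots,X_l$ are rational, since computing them uses only brackets inside $\fl_\Q$. We have thus embedded $U$ into some $\UT_k(\R)$ with $\Lambda\subseteq\UT_k(\Q)$.

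There is a lattice $\Delta$ in $\UT_k(\R)$ that contains $\Lambda$ but not $r$. If $r\notin\UT_k(\Q)$, take $\Delta=\langle\UT_k(\Z),\Lambda\rangle$. Otherwise take a suitable finite-index subgroup of $\langle\UT_k(\Z),\Lambda,r\rangle$, using Malcev's theorem that subgroups of polycyclic groups are profinitely closed.

The action of $\UT_k(\R)$ on $\UT_k(\R)/\Delta$ is distal, since the upper central series presents this nilmanifold as an invariant tower of torus bundles. The normal subgroup $\Lambda$ of $J^*$ fixes the base point, so it fixes the closure of its $J^*$-orbit pointwise. This orbit closure is a distal $J$-system in which $j$ moves the base point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
(1)$\Rightarrow$(2): This is Proposition~\ref{P-12}.

(2)$\Rightarrow$(3): By Lemma~\ref{L-index} we may assume \eqref{E-normal}. The map from $G$ to its profinite completion $\widehat G$ has kernel $R(G)$. Combining it with Proposition~\ref{P-23}, we embed $G$ into $J\rtimes(K\times\widehat G)$, where $\widehat G$ acts trivially.

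(3)$\Rightarrow$(1): For a distal $J$-system $X$, let $J\rtimes K$ act on $K\times X$ by
$$(j,k)\cdot(k',x)=\bigl(kk',\,(kk')^{-1}(j)\,x\bigr).$$
Two proximal points have equal first coordinates and $J$-proximal second coordinates, so this action is distal. By Lemma~\ref{L-nil}, every element of $G\setminus\{e\}$ acts nontrivially on one of these systems. A countable product of them is effective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The hypothesis passes to quotients, so we may assume that the action is effective. We must show that $R(G)$ is trivial. Passing to a finite-index subgroup does not change $R(G)$, so by Proposition~\ref{P-12} we may assume \eqref{E-normal}. By Proposition~\ref{P-23}, $R(G)$ embeds into the image of $G$ in $J\rtimes K$ with $K$ finite. This image is finitely generated and virtually nilpotent, so it has no quasicyclic subgroup.
\end{proof}

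\begin{example}\label{E-Abels}
Let $p$ be a prime. Let $A_p$ be the group of upper triangular $4\times4$ matrices over $\Z[1/p]$ with diagonal $(1,p^a,p^b,1)$, where $a,b\in\Z$. It is finitely presented \cite{Abels79}, and its center is the copy of $\Z[1/p]$ in the upper right corner. The quotient $G=A_p/\Z$ is a finitely presented solvable group in $\fS$ whose eigenvalues are powers of $p$. By Corollary~\ref{cor:main}, the central subgroup $\Z[1/p]/\Z$ acts trivially on every distal $G$-system. By Theorem~\ref{thm:main1}, $G$ has trivial distal radical and the distal points are dense in $2^G$. So Question~\ref{Q-suff} has a negative answer.
\end{example}

\begin{example}\label{E-trace}
Let $\mathcal H=\Z[1/p]^2\times\Z[1/p]$, with the product
$$(v,z)(v',z')=(v+v',\,z+z'+\det(v,v')).$$
For $\tau\in\Z[1/p]\setminus\Z$, let $t=\left(\begin{smallmatrix}0&-1\\1&\tau\end{smallmatrix}\right)$ act by $(v,z)\mapsto(tv,z)$. Put $\Gamma_\tau=\mathcal H\rtimes\langle t\rangle$ and $G_\tau=\Gamma_\tau/(\{0\}\times\Z)$. Since $t+t^{-1}=\tau$ and $\Z[\tau]=\Z[1/p]$, the group $\Gamma_\tau$ is generated by $t$, $((1,0),0)$ and $(0,1)$. It is a torsion-free group in $\fS$, so it is residually finite. The group $G_\tau$ is not, as it contains $\Z[1/p]/\Z$.

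If $|\tau|<2$, then $t$ preserves a Euclidean norm, so an element $(0,z)$ of word length $n$ satisfies $|z|=O(n^2)$. Thus $\Gamma_\tau$ is a polynomial extension, and $G_\tau$ has an effective distal action. If $|\tau|>2$, then all eigenvalues of $G_\tau$ are real, and by Corollary~\ref{cor:main} there is no such action.
\end{example}

\section{Some Further Results\label{sec:6}}

In this section we show that Abels's condition is also insufficient for linear groups, and that the obstruction of Theorem~\ref{thm:main3} disappears for measure-preserving actions.

\subsection{A linear example}

Finitely generated linear groups are residually finite, so they act effectively and distally. Abels \cite[Examples 4.3 and 4.6]{Abels83} applied his condition to the rational $ax+b$ group and constructed distal actions of many of its subgroups. One dimension higher, the condition no longer decides the question.

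\begin{theorem}\label{T-linear}
Let $G$ be the group of upper triangular matrices in $\GL_3(\Q)$ with diagonal $(d_1,d_2,d_3)$ such that $d_1/d_2$ is a $2$-adic unit, $d_2/d_3$ is a $3$-adic unit, and $d_1/d_3$ is a $5$-adic unit. Then $G$ has trivial distal radical and no effective distal action.
\end{theorem}

\begin{proof}
Let $C=\{c_x: x\in\Q\}$ be the center of $\UT_3(\Q)$, where $c_x$ has corner entry $x$. Consider the normal series
$$G\ge\UT_3(\Q)\ge\{g\in\UT_3(\Q): g_{12}=0\}\ge C\ge\{e\}.$$
The first factor is abelian, and $G$ acts trivially on it. The other factors are copies of $\Q$ on which $G$ acts by $p$-adic units, for $p=2,3,5$ respectively. On such a factor the restrictions of characters of $\Q_p$ separate points. They are $G$-distal, since $G$ acts on them through the compact group $\Z_p^\times$. Given a nontrivial normal subgroup, take the smallest term of the series containing it and restrict a suitable character of the next factor. This shows that the distal radical is trivial.

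Suppose that $C$ acts nontrivially on some distal $G$-system. By Lemma~\ref{L-tower} there is a distal $G$-system $Y$, with a commuting free action of a closed subgroup $K\le{\rm U}(n)$, such that $C$ acts trivially on $Y/K$ but not on $Y$. Write $c_1y=y\phi(y)$, where $\phi\colon Y\to K$ is continuous. Let $\Xi\subseteq\T$ be the closed set of all eigenvalues of all $\phi(y)$. For each prime $\ell\ne5$ there is a diagonal matrix $g_\ell\in G$ with $g_\ell^{-1}c_1g_\ell=c_\ell$. Then $\phi(g_\ell y)=\phi(y)^\ell$, so $\xi\mapsto\xi^\ell$ maps $\Xi$ onto itself.

Consider the map $(y,\xi)\mapsto(g_2y,\xi^2)$ on the compact set of pairs in which $\xi$ is an eigenvalue of $\phi(y)$. It is an at most $n$-to-one extension of a distal homeomorphism, so it has zero topological entropy \cite{Parry}, \cite[Theorem 17]{Bowen}. It factors onto the squaring map on $\Xi$, and hence $\Xi\ne\T$. By Furstenberg's theorem \cite{Fur67}, a proper closed subset of $\T$ invariant under squaring and cubing is finite. So the finite set $\Xi$ is permuted by $\xi\mapsto\xi^\ell$ for all primes $\ell\ne5$, and it consists of roots of unity of $5$-power order. Thus $c_{5^k}$ acts trivially on $Y$ for some $k$.

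The subgroup $H=\UT_3(\Z[1/5])\rtimes\langle{\rm diag}(1,5,1)\rangle$ of $G$ lies in $\fS$ and has rational eigenvalues. Corollary~\ref{cor:main}, applied to $H/\langle c_{5^k}\rangle$, shows that $c_x$ acts trivially on $Y$ for all $x\in\Z[1/5]$. Conjugating by the $g_\ell$, we conclude that all of $C$ acts trivially, a contradiction.
\end{proof}

\subsection{Measure-distal actions}

An ergodic probability measure preserving action is {\em measure-distal} if it is obtained from the trivial action by a tower of compact extensions and inverse limits.

\begin{remark}\label{R-T}
Ergodic measure-distal actions of groups with property (T) are compact \cite[Corollary 7.2]{IT}. A minimal distal system carries an ergodic invariant measure \cite{Fur63}, which has full support and is measure-distal. So a countable group with property (T) and an effective distal action embeds into a compact group. Being finitely generated, it is then residually finite. The preimage of ${\rm Sp}_4(\Z)$ in the universal cover of ${\rm Sp}_4(\R)$ has property (T) and is not residually finite \cite{Del}, so it has no effective distal action. Its distal radical is trivial, since it is a central extension of a residually finite group.
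\end{remark}

No argument of this kind can apply to Example~\ref{E-Abels}.

\begin{proposition}\label{P-measure}
Every $G\in\fS$ has an essentially free ergodic measure-distal action.
\end{proposition}

\begin{proof}
We may assume that $G$ is infinite. Put $R=R(G)$ and $Q=G/R$, and write $\bar g$ for the image of $g$ in $Q$. The infinite amenable group $Q$ acts freely and ergodically on $\widehat Q$ with its Haar measure. By the Ornstein--Weiss theorem \cite{OW}, its orbits are almost everywhere those of a single aperiodic transformation $x\mapsto q(x)x$. Lifting the function $q$ to $G$ gives a measurable cocycle $c\colon Q\times\widehat Q\to G$ with $c(\bar g,x)\in gR$.

The conjugation action of $Q$ on $R$ extends to $\widehat Q$, since each $R[m]$ is finite. Put $b(g,x)=c(\bar g,x)^{-1}g\in R$. Then $b(gh,x)=\bar h^{-1}(b(g,\bar hx))\,b(h,x)$, so $a(g,x)=x^{-1}(b(g,x))$ is a cocycle for $G$. Embed $R$ into a torus $\T^k$. The skew product action on $\widehat Q\times_a\T^k$ is free, because $a(r,x)=x^{-1}(r)\ne e$ for $r\in R\setminus\{e\}$. Almost every ergodic component is a compact extension of $\widehat Q$, and so it is measure-distal.
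\end{proof}

Theorem~\ref{thm:main2} does not cover groups that are not finitely generated. Theorem~\ref{T-linear} suggests that for linear groups the answer involves all the places of $\Q$ at once.

\begin{question}
Which solvable subgroups of $\GL_n(\Q)$ admit an effective distal action?
\end{question}

\end{document}
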